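\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bv}[1]{{\boldsymbol #1}}
\newcommand{\gd}{\dot{\gamma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\title{Non-integrable long-time tail of the shear stress correlation\\ in steadily sheared fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time correlation function of the shear stress in three-dimensional sheared fluids is calculated from linearized fluctuating hydrodynamics, for an arbitrary waiting time $t_w$ between the onset of the shear and the measurement. It is shown that the known tail $t^{-5/2}$ of isothermal fluids survives only at $t_w=0$. It is replaced by $t^{-3/2}$ for every finite $t_w>0$, and by the non-integrable tail $t^{-1/2}$ in the steady state. The three laws and their amplitudes follow from one asymptotic formula, which holds uniformly in $t_w$. For a heating fluid, the shear modes are found to give $t^{-4}$ at $t_w=0$ and $t^{-3}$ at $t_w>0$, instead of $t^{-2}$.
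\end{abstract}

\section{Introduction}

Because momentum is conserved, the stress of a fluid loses its memory slowly. At equilibrium its correlation function decays as $t^{-d/2}$ in $d$ dimensions \cite{alder,ernst,pomeau}. This tail is integrable for $d=3$, so that the Green--Kubo viscosity is finite.

A uniform shear flow of rate $\gd$ stretches the long waves that carry the tail, and it is generally expected to speed up the decay. For $d=3$ and $\gd t\gg1$, Otsuki and Hayakawa \cite{OH} obtained the stress tail $t^{-5/2}$ in isothermal fluids and $t^{-2}$ in a fluid heated by the shear. They also obtained $t^{-5/2}$ for the velocity autocorrelation function of isothermal fluids \cite{OH2,OH3}, and Kumaran predicted still faster decays in inelastic fluids \cite{kumaran}.

The calculation of Ref.~\cite{OH}, like the study of velocity correlations in Ref.~\cite{varghese}, starts from a state without spatial correlations. However, a fluid that has been sheared for some time has long-range correlations \cite{LD,wada,nakano}. In three dimensions they include streaks along the flow \cite{ortiz}. These are produced by the lift-up effect \cite{liftup}, whose strong response to random forcing is well known in the theory of hydrodynamic stability \cite{forcing}. As far as we know, their effect on the tail of the stress correlation has not been determined.

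In this paper, we calculate the stress correlation with these correlations included, for any time $t_w$ spent under shear before the measurement. We find that the shear makes the decay in the steady state slower than at equilibrium, namely $t^{-1/2}$, and that the Green--Kubo integral diverges. Section 2 defines the model. Section 3 gives an exact expression for the correlation function in this model and proves its asymptotic forms. Section 4 compares them with earlier work and discusses the limits of the model.

\section{Model}

We consider a three-dimensional fluid of mass density $\rho$, kinematic viscosity $\nu$ and temperature $T$ in a volume $V$. We set $k_B=1$ and $\theta=T/\rho$. At the time $-t_w$ the fluid is in local equilibrium with the mean velocity $\gd y\,\bv{e}_x$, where $\gd>0$. This flow is maintained afterwards and is assumed to be stable. The measurement begins at the time $0$. Thus $t_w=0$ is the case of Ref.~\cite{OH}, and $t_w=\infty$ is the steady state.

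Following Ref.~\cite{OH}, we distinguish thermostatted elastic particles (ST), granular particles (SG), and elastic particles without a thermostat (SH). We take SG to be nearly elastic. ST and SG are described by constant $T$ and $\nu$, and we call them isothermal. For SH,
\begin{equation}
T(t)=T_0[1+b(t+t_w)]^2,\qquad \nu(t)=\nu_0[1+b(t+t_w)],
\label{heat}
\end{equation}
with a constant $b>0$. The fluid is isothermal except in Sec.~\ref{sec:SH}.

The slow part of the total shear stress is $J(t)=\rho\int d\bv{r}\,u_xu_y$, where $\bv{u}$ is the deviation of the velocity field from the mean flow. We study
\begin{equation}
C_\eta(t;t_w)=\lim_{V\to\infty}\frac1V\bigl[\langle J(t)J(0)\rangle-\langle J(t)\rangle\langle J(0)\rangle\bigr].
\end{equation}
In fluctuating hydrodynamics, the rest of the total stress consists of a constant and an independent white noise, and it does not contribute for $t>0$.

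\section{Theoretical analysis}

\subsection{Hydrodynamic equations}
\label{sec:eq}

We use the linearized fluctuating hydrodynamics of Lutsko and Dufty \cite{LD}, in which the shear modes, the sound modes and the heat mode are decoupled. The same decoupling underlies Ref.~\cite{OH}, and its predictions for static correlations have been confirmed numerically in two dimensions \cite{nakano}.

Each Fourier mode has the moving wave vector $\bv{k}(t)=(k_x,k_y-\gd tk_x,k_z)$. By the covariance of two modes we mean the coefficient of $(2\pi)^3\delta(\bv{k}-\bv{k}')$. The transverse velocity obeys
\begin{equation}
\frac{d\bv{u}}{dt}=-\gd u_y\bv{e}_x+2\gd\frac{k_xu_y}{k^2}\bv{k}-\nu k^2\bv{u}+\bv{f},\qquad \bv{k}\cdot\bv{u}=0,
\label{NS}
\end{equation}
with $\bv{k}=\bv{k}(t)$. At the time $-t_w$ it is Gaussian with the equilibrium covariance $\theta(\delta_{\alpha\beta}-k_\alpha k_\beta/k^2)$. The force $\bv{f}$ is a Gaussian white noise whose strength is $2\nu k^2$ times this covariance.

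The longitudinal velocity is $[\psi(\bv{k})-\psi(-\bv{k})^*]/\sqrt2$, where the sound amplitude obeys
\begin{equation}
\frac{d\psi}{dt}=-\Bigl(ick+\frac{\gd\chi}{2}+\frac{\Gamma k^2}{2}\Bigr)\psi+f_\psi,\qquad \chi=\frac{k_xk_y}{k^2}.
\label{sound}
\end{equation}
Here $c$ is the sound speed and $\Gamma$ is the sound damping constant. The initial variance of $\psi$ is $\theta$, and the noise strength is $\Gamma k^2\theta$.

As usual \cite{ernst,OH}, we omit from $J$ the products of modes that oscillate with the sound frequency. Then $C_\eta=C_T+C_L$, where $C_T$ comes from the shear modes and $C_L$ from the sound modes. This completes the definition of the model. No further approximation is made below.

\subsection{Fluctuation of the hydrodynamic fields}

Let $k_\perp=(k_x^2+k_z^2)^{1/2}$. We introduce the variables
\begin{equation}
\phi=\frac{k^2u_y}{k_\perp},\qquad W=k_\perp u_x+\chi\phi ,
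\label{var}
\end{equation}
which are proportional to the Laplacian of $u_y$ and to the $y$ component of the vorticity. With $dk^2/dt=-2\gd k_xk_y$, Eq.~(\ref{NS}) takes the classical form
\begin{equation}
\frac{d\phi}{dt}=-\nu k^2\phi+f_\phi,\qquad
\frac{dW}{dt}=-\nu k^2W-\gd\frac{k_z^2}{k^2}\phi+f_W .
\label{phiW}
\end{equation}
The term proportional to $\gd$ is the lift-up effect. The equilibrium covariance of $(\phi,W)$ is $S_{\rm eq}=\theta\,{\rm diag}(k^2,k_z^2)$. The covariance matrix $S$ therefore satisfies
\begin{equation}
\frac{dS}{dt}=AS+SA^{\rm T}-2\nu k^2(S-S_{\rm eq}),
\label{lyap}
\end{equation}
where the only nonzero element of $A$ is $A_{W\phi}=-\gd k_z^2/k^2$.

We now fix $t>0$ and introduce dimensionless variables by
\begin{equation}
\ep=\frac1{\gd t},\qquad s=\frac{t_w}{t},\qquad \bv{k}(0)=\frac{(\ep\kappa,\,p,\,q)}{\sqrt{\nu t}} .
\end{equation}
At the time $\tau t$, the quantity $\nu tk^2$ equals
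\begin{equation}
K(\tau)=(p-\kappa\tau)^2+h^2,\qquad h^2=q^2+\ep^2\kappa^2 .
\end{equation}
We write $K_0=K(0)$ and $K_1=K(1)$. The corresponding values of $\chi$ are $\chi_0=\ep\kappa p/K_0$ and $\chi_1=\ep\kappa(p-\kappa)/K_1$. We also define
\begin{equation}
\Lambda=\int_0^1K\,d\tau=h^2+p^2-p\kappa+\frac{\kappa^2}{3},\qquad
\lambda=\int_0^1\frac{q^2d\tau}{K},\qquad
\lambda_\sigma=\int_{-\sigma}^0\frac{q^2d\tau}{K}.
\end{equation}

Duhamel's formula for Eq.~(\ref{lyap}) expresses $S(0)$ as a weighted average. One takes $S_{\rm eq}$ at a time $-\sigma t$ and propagates it to the time $0$ by $A$ alone, that is, by $\phi\to\phi$ and $W\to W-\lambda_\sigma\phi/\ep$. One then averages over $\sigma\in[0,s]$ with the probability law
\begin{equation}
{\rm Prob}(\sigma>v)=\exp\Bigl[-2\int_{-v}^0K\,d\tau\Bigr]\qquad(0\le v<s).
\label{law}
\end{equation}
The weight left at $\sigma=s$ is the contribution of the initial state. Denoting this average by $\E$, we obtain at the time $0$
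\begin{equation}
(S_{\phi\phi},\,S_{\phi W},\,S_{WW})=\frac{\theta}{\nu t}\Bigl(M_0,\,-\frac{M_1}{\ep},\,q^2+\frac{M_2}{\ep^2}\Bigr),\qquad
M_j=\E\bigl[K(-\sigma)\lambda_\sigma^j\bigr].
\end{equation}

Between the times $0$ and $t$, Eq.~(\ref{phiW}) maps $(\phi,W)$ to $e^{-\Lambda}(\phi,W-\lambda\phi/\ep)$ and adds a noise independent of the past. Let $G_{\alpha\beta}$ be the covariance of $u_\alpha(t)$ and $u_\beta(0)$, and put $c_1=\chi_1+\lambda/\ep$. Inverting Eq.~(\ref{var}), we find
\begin{align}
G_{xx}&=\frac{\theta e^{-\Lambda}}{h^2}\Bigl[q^2+\frac{M_2}{\ep^2}+(\chi_0+c_1)\frac{M_1}{\ep}+\chi_0c_1M_0\Bigr],&
G_{yy}&=\frac{\theta e^{-\Lambda}h^2M_0}{K_0K_1},\nonumber\\
G_{xy}&=-\frac{\theta e^{-\Lambda}}{K_0}\Bigl[\frac{M_1}{\ep}+c_1M_0\Bigr],&
G_{yx}&=-\frac{\theta e^{-\Lambda}}{K_1}\Bigl[\frac{M_1}{\ep}+\chi_0M_0\Bigr].
\label{G}
\end{align}
Wick's theorem gives $C_T=\rho^2(2\pi)^{-3}\int d\bv{k}\,(G_{xx}G_{yy}+G_{xy}G_{yx})$. Hence we have the exact expression
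\begin{equation}
C_T=\frac{T^2\ep}{(\nu t)^{3/2}}\int d\Omega\,\Bigl[I_0+\frac{X}{\ep^2}+Y\Bigr],\qquad
d\Omega=e^{-2\Lambda}\frac{d\kappa\,dp\,dq}{(2\pi)^3},
\label{exact}
\end{equation}
where
\begin{align}
I_0&=\frac{q^2+2\kappa p(\lambda+\ep\chi_1)}{K_1},\label{I0}\\
X&=\frac{M_0M_2+M_1^2+2\lambda M_0M_1}{K_0K_1},\label{X}\\
Y&=\frac{q^2(M_0-K_0)+2\ep^{-1}(\chi_0+\chi_1)M_0M_1+2\chi_0c_1(M_0^2-K_0^2)}{K_0K_1}.\label{Y}
\end{align}
At $t_w=0$ we have $M_0=K_0$ and $M_1=M_2=0$, so that only $I_0$ remains. For $t_w>0$, the positive term $X$ appears with the large factor $(\gd t)^2$.

The sound modes are treated in the same way. Their stress is $\rho(2\pi)^{-3}\int d\bv{k}\,\chi|\psi|^2$, and Eq.~(\ref{sound}) multiplies $|\psi|^2$ by $[k(t)/k(0)]e^{-\Gamma\Lambda/\nu}$. Thus
\begin{equation}
C_L=T^2\int\frac{d\bv{k}}{(2\pi)^3}\,\chi_0\chi_1\sqrt{\frac{K_1}{K_0}}\;e^{-\Gamma\Lambda/\nu}\Bigl(\E'\sqrt{K_0/K(-\sigma)}\Bigr)^2,
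\label{CL}
\end{equation}
where $\E'$ is the average with the factor $2$ in Eq.~(\ref{law}) replaced by $\Gamma/\nu$.

\subsection{Estimates of the integrands}
\label{sec:est}

The integrands are singular at small wave numbers, so the limit $\ep\to0$ has to be justified. In this subsection $\ep\le1$, and we put $R^2=\kappa^2+p^2+q^2$ and $\bar s=\min(s,1)$. The quadratic form $\Lambda$ is bounded below by a constant times $R^2$, so polynomial factors do not affect integrability. We therefore write $B\lesssim B'$ if $|B|\le C(1+R)^nB'$, with $C$ and $n$ independent of $\kappa$, $p$, $q$, $\ep$ and $s$.

Since $K_0+K_1\ge R^2/3$ and $K_i\ge h^2$, we have
\begin{equation}
K_0K_1\ge\frac{h^2R^2}{6},\qquad |\chi_i|\le\frac{\ep|\kappa|}{\sqrt{K_i}}\le\frac{\ep|\kappa|}{h}\le1 .
\label{b1}
\end{equation}

Next we bound the lift-up factors. The integral $|\kappa|h\int_{\tau_1}^{\tau_2}d\tau/K$ is the angle $\alpha$ between the two plane vectors $(p-\kappa\tau_i,h)$. The distance between these vectors is $|\kappa|(\tau_2-\tau_1)$. It is at least the greater of their lengths times $\sin[\min(\alpha,\pi/2)]$, and this sine is at least $\alpha/\pi$. Hence
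\begin{equation}
\int_{\tau_1}^{\tau_2}\frac{d\tau}{K}\le\frac{\pi(\tau_2-\tau_1)}{h\sqrt{\max[K(\tau_1),K(\tau_2)]}} .
\end{equation}
Together with Eq.~(\ref{b1}) and $|q|\le h$, this gives
\begin{equation}
\lambda\lesssim\frac{|q|}{R},\qquad \chi_0c_1\lesssim\frac{|\kappa|}{R},\qquad K(-\sigma)\lambda_\sigma^2\le\pi^2q^2\sigma^2 .
\label{b2}
\end{equation}

We turn to the moments $M_j$. Completing the square in two ways, we get
\begin{equation}
\int_{-v}^0K\,d\tau=v\Bigl(h^2+p^2+p\kappa v+\frac{\kappa^2v^2}{3}\Bigr)\ge\max\Bigl(\frac{K_0v}{4},\frac{\kappa^2v^3}{12}\Bigr).
\end{equation}
Equation (\ref{law}) then implies
\begin{equation}
\Sigma\equiv\E[\sigma^2]\le C\min\bigl(s^2,\,K_0^{-2},\,|\kappa|^{-4/3}\bigr).
\label{b3}
\end{equation}
The inequality $K(-\sigma)\le2K_0+2\kappa^2\sigma^2$, Eq.~(\ref{b2}) and the Schwarz inequality give, respectively,
\begin{equation}
M_0\le2K_0+2\kappa^2\Sigma,\qquad M_2\le\pi^2q^2\Sigma,\qquad M_1^2\le M_0M_2 .
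\label{b4}
\end{equation}
The geometric mean of the last two bounds in Eq.~(\ref{b3}) is $K_0\Sigma\le C|\kappa|^{-2/3}$, and the last bound alone gives $\kappa^2\Sigma^2\le C|\kappa|^{-2/3}$. Therefore
\begin{equation}
M_0\le C(K_0+|\kappa|^{2/3}),\qquad M_0M_2\le Cq^2|\kappa|^{-2/3}.
\label{b5}
\end{equation}
These two inequalities hold for $\ep>1$ as well. For $s\le1$ we have in addition $|K(-\sigma)-K_0|\le2sR^2$, and hence $M_0M_2\lesssim s^2q^2R^2$. Combining the two ranges of $s$, we obtain for all $s\in[0,\infty]$
\begin{equation}
M_0\lesssim R^{2/3},\qquad M_0-K_0\lesssim\bar sR^{2/3},\qquad M_1^2\le M_0M_2\lesssim\bar s^2q^2|\kappa|^{-2/3}.
\label{b6}
\end{equation}

We now insert Eqs.~(\ref{b1}), (\ref{b2}) and (\ref{b6}) into Eqs.~(\ref{I0})--(\ref{Y}) and use $|q|\le h$ and $|\kappa|\le R$. The result is
\begin{equation}
I_0\lesssim\frac1{\sqrt{(p-\kappa)^2+q^2}},\qquad
X\lesssim\frac{\bar s}{|\kappa|^{2/3}R^2},\qquad
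Y\lesssim\frac{\bar s}{R^{4/3}}\Bigl(1+\frac{|\kappa|^{2/3}}{h^2}\Bigr).
\label{dom}
\end{equation}
The first two bounds are independent of $\ep$ and locally integrable. In the third, we use $R^2\ge\kappa^2+p^2$ and $\int dq/h^2=\pi/(\ep|\kappa|)$. This leaves the function $|\kappa|^{-1/3}(\kappa^2+p^2)^{-2/3}$, which is locally integrable in the plane. Thus
\begin{equation}
\int d\Omega\,|Y|\le\frac{C\bar s}{\ep}.
\label{Yint}
\end{equation}

Finally, in Eq.~(\ref{CL}) we have $K(-\sigma)\ge h^2$. With Eq.~(\ref{b1}), the integrand is at most $(\ep^2\kappa^2/h^2)e^{-\Gamma\Lambda/\nu}$ in absolute value. The same integration over $q$ yields
\begin{equation}
|C_L|\le\frac{CT^2\ep^2}{(\nu t)^{3/2}}
\label{CLb}
\end{equation}
for all $t_w$, where $C$ depends only on $\Gamma/\nu$.

\subsection{Result for isothermal fluids}

We first confirm the behavior for $\gd t\to0$. For $\ep\ge1$ we use $\kappa'=\ep\kappa$ as the integration variable. Then $K_0=\kappa'^2+p^2+q^2$, and both $K_1$ and $\Lambda$ are comparable to $K_0$. By Eq.~(\ref{b5}) and $\lambda\le1$, the bracket in Eq.~(\ref{exact}) is at most $|\kappa'|^{-2/3}K_0^{-1}$ times a polynomial in $K_0$. As $\ep\to\infty$, it tends pointwise to $(k_z/k)^2+2\chi_0^2$, whose angular average is $7/15$. The integrand of Eq.~(\ref{CL}) is bounded by its exponential factor, and the remaining factor tends to $\chi_0^2$. Dominated convergence gives, for any $t_w$, the equilibrium tail \cite{ernst}
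\begin{equation}
C_\eta\simeq\frac{T^2}{15}\Bigl[\frac{7}{(8\pi\nu t)^{3/2}}+\frac1{(4\pi\Gamma t)^{3/2}}\Bigr]\qquad(\gd t\ll1).
\label{short}
\end{equation}

For $\gd t\to\infty$, we define
\begin{equation}
a_0=\int d\Omega\,I_0\Big|_{\ep=0},\qquad F(s)=\int d\Omega\,X\Big|_{\ep=0}.
\label{aF}
\end{equation}
By Eq.~(\ref{dom}), both are finite, and $\int d\Omega\,I_0\to a_0$ as $\ep\to0$.

To treat $X$, we fix a point with $\kappa q\ne0$. As $s\to0$, we have ${\rm Prob}(\sigma=s)\to1$, so that $M_0\to K_0$, $M_1/s\to q^2$ and $M_2/s\to0$. Hence $X/s\to2\lambda q^2/K_1$. As $s\to\infty$, the moments converge because of the rapid decay of the law (\ref{law}). Thus $X/\bar s$ extends to a positive continuous function of $(\ep,s)$ on the compact set $[0,1]\times[0,\infty]$. By Eq.~(\ref{dom}) and dominated convergence, so does $\int d\Omega\,X/\bar s$.

It follows that $F(s)/\bar s$ lies between two positive constants, and that $\int d\Omega\,X=F(s)[1+o(1)]$ uniformly in $s$. In particular, $a_\infty\equiv F(\infty)$ is positive and finite, and $F(s)\simeq a_1s$ for small $s$, with $a_1=\int d\Omega\,2\lambda q^2/K_1$ at $\ep=0$.

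The constants $a_0$ and $a_1$ reduce to double integrals. We substitute $p=|q|\xi$ and $p-\kappa=|q|\zeta$. Then $\lambda=(\tan^{-1}\xi-\tan^{-1}\zeta)/(\xi-\zeta)$ and $\Lambda=q^2Q$, where
\begin{equation}
Q=1+\frac{\xi^2+\xi\zeta+\zeta^2}{3}.
\end{equation}
The integration over $q$ gives
\begin{align}
a_0&=\frac1{2\pi(8\pi)^{3/2}}\int_{\mathbb{R}^2}d\xi\,d\zeta\,\frac{1+2\xi(\tan^{-1}\xi-\tan^{-1}\zeta)}{(1+\zeta^2)Q^{3/2}},\nonumber\\
a_1&=\frac1{\pi(8\pi)^{3/2}}\int_{\mathbb{R}^2}d\xi\,d\zeta\,\frac{\tan^{-1}\xi-\tan^{-1}\zeta}{(\xi-\zeta)(1+\zeta^2)Q^{3/2}}.
\label{a01}
\end{align}
The integrand of $a_0$ changes sign, but $a_0$ is positive. To see this, we pair $(\xi,\zeta)$ with $(\xi,-\zeta)$ for $\xi\zeta>0$. At $(\xi,-\zeta)$ the numerator is positive and $Q$ is smaller, while the sum of the two numerators is $2+4\xi\tan^{-1}\xi>0$.

Equation (\ref{Yint}) shows that the contribution of $Y$ is $O(\ep)$ relative to $F(s)/\ep^2$. Equation (\ref{CLb}) shows that the contribution of the sound modes is $O(\ep)$ relative to $a_0$. We thus arrive at the main result,
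\begin{equation}
C_\eta(t;t_w)=\frac{T^2}{\gd t\,(\nu t)^{3/2}}\Bigl[a_0+(\gd t)^2F\Bigl(\frac{t_w}{t}\Bigr)\Bigr][1+o(1)]\qquad(\gd t\to\infty),
\label{main}
\end{equation}
which holds uniformly in $0\le t_w\le\infty$. At fixed $t_w$, the tails for ST and SG are therefore
\begin{equation}
C_\eta(t;t_w)\simeq\frac{T^2}{\nu^{3/2}}\times
\begin{cases}
a_0\,\gd^{-1}\,t^{-5/2}&\text{for } t_w=0,\\
a_1\,\gd t_w\,t^{-3/2}&\text{for } 0<t_w<\infty,\\
a_\infty\,\gd\,t^{-1/2}&\text{for } t_w=\infty.
\end{cases}
\label{three}
\end{equation}
The first law requires $\gd^2t_wt\ll1$, and the last one holds throughout $\gd^{-1}\ll t\ll t_w$.

The derivation extends to every $d\ge3$. Equation (\ref{phiW}) and $S_{\rm eq}$ are unchanged if $k_z^2$ is read as $k^2-k_x^2-k_y^2$. The measure acquires a factor $|q|^{d-3}$, which affects none of the estimates, and $(\nu t)^{3/2}$ becomes $(\nu t)^{d/2}$. The three tails are then $t^{-(d+2)/2}$, $t^{-d/2}$ and $t^{-(d-2)/2}$.

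\subsection{Result for the heating fluid}
\label{sec:SH}

We now apply Eq.~(\ref{NS}) with $T(t)$ and $\nu(t)$ given by Eq.~(\ref{heat}). We consider only the shear modes, fix $t_w<\infty$, and take $t\ge t_w$. In the scaling of $\bv{k}$, we replace $\nu t$ by $N=\int_0^t\nu(t')dt'$. Two things change in the derivation of Eq.~(\ref{exact}), which now has the prefactor $T_0^2\ep N^{-3/2}$.

First, $K$ is multiplied by $\hat\nu(\tau)=t\nu(\tau t)/N$ in $\Lambda$ and in Eq.~(\ref{law}). On $[0,1]$, $\hat\nu$ is a convex combination of $1$ and $2\tau$, so that $\Lambda$ is still bounded below by a constant times $R^2$. It tends to $2\tau$ as $t\to\infty$. On $[-s,0]$ we have $\hat\nu\le1$.

Second, every average contains the factor $\vartheta=T(-\sigma t)/T_0$. Thus $M_j=\E[\vartheta K(-\sigma)\lambda_\sigma^j]$, and the term $q^2$ in $S_{WW}$ becomes $q^2\E[\vartheta]$. The factor $\vartheta$ lies between $1$ and $(1+bt_w)^2$, and it equals $1$ at $\sigma=s$. Since ${\rm Prob}(\sigma<s)\lesssim sR^2$, we have $\E[\vartheta]-1\lesssim sR^2$.

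Consequently, the bounds (\ref{b6}), which for $s\le1$ use only $\sigma\le s$, remain valid with constants depending on $bt_w$. The additional term $q^2(\E[\vartheta]-1)M_0/(K_0K_1)$ in $Y$ also satisfies Eq.~(\ref{dom}), and again $X/s\to2\lambda q^2/K_1$. With $N\simeq\nu_0bt^2/2$, we find for $t\to\infty$
\begin{equation}
C_T(t;t_w)\simeq T_0^2\Bigl(\frac{2}{\nu_0b}\Bigr)^{3/2}\times
\begin{cases}
a_0^{\rm H}\,\gd^{-1}\,t^{-4}&\text{for } t_w=0,\\
a_1^{\rm H}\,\gd t_w\,t^{-3}&\text{for } t_w>0.
\end{cases}
\label{SH}
\end{equation}
Here $a_0^{\rm H}$ and $a_1^{\rm H}$ are given by Eq.~(\ref{a01}) with $Q=1+\xi^2/6+\xi\zeta/3+\zeta^2/2$. They are positive by the same argument as before.

\section{Discussion and Conclusion}

The origin of the slow tail can be read from Eq.~(\ref{G}). The waves that survive until the time $t$ have $k_y,k_z\sim(\nu t)^{-1/2}$ and $k_x\sim(\nu t)^{-1/2}/(\gd t)$. They fill a volume proportional to $t^{-5/2}$ in wave-vector space, which is the tail of Ref.~\cite{OH}. In the steady state, however, lift-up has already acted on these waves for a time of order $t$ before the measurement. Their $u_x$ is then larger than $u_y$ by a factor $\gd t$ at both ends of the time interval, which supplies the factor $(\gd t)^2$.

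The function at $t_w=0$ retains a physical meaning. The mean stress of the shear modes per volume is $-T(2\pi)^{-3}\int d\bv{k}\,\E[g(\sigma)]/K_0$, with $g(\sigma)=K(-\sigma)(\lambda_\sigma/\ep+\chi_0)$. Equation (\ref{law}) gives $d\E[g]/ds={\rm Prob}(\sigma=s)\,g'(s)$. Setting $s=1$ and shifting $p\to p-\kappa$ turns $g'(1)/K_0$ into $I_0/\ep$, so that
\begin{equation}
\frac1V\frac{d\langle J(0)\rangle}{dt_w}=-\frac{\gd}{T}\,C_T(t_w;0).
\label{TTCF}
\end{equation}
This is the transient time correlation formula \cite{evans}. The integrable tail $t^{-5/2}$ thus governs the approach to the steady viscosity, while the tail $t^{-1/2}$ governs the fluctuations around it. Our $I_0$ differs from the integrand of Ref.~\cite{OH} in the coefficient of the inverse tangents, and Eq.~(\ref{TTCF}) is a check of that coefficient.

In the steady state, the Green--Kubo integral up to a time $\tau$ grows as $\tau^{1/2}$, although the viscosity is finite. Microscopic times contribute only $O(\tau)$ to the variance of the integrated stress, and Eq.~(\ref{three}) gives
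\begin{equation}
\lim_{V\to\infty}\frac1V{\rm Var}\int_0^\tau J\,dt\simeq\frac{8a_\infty T^2\gd}{3\nu^{3/2}}\,\tau^{3/2}.
\end{equation}

In a finite system, this anomaly appears as a dependence on the size. In a cubic Lees--Edwards box of side $L$, the modes with $k_x=0$ are independent of the others. For them $K$ is constant and $\sigma$ is exponentially distributed. With $P=k_z^2/k^2$, their steady contribution to $C_T$ is
\begin{equation}
\frac{T^2}{L^3}\sum_{k_x=0}e^{-2\nu k^2t}\Bigl[P+\gd^2P^2\Bigl(\frac{3}{4\nu^2k^4}+\frac{t}{\nu k^2}\Bigr)\Bigr].
\end{equation}
The other modes can only increase the variance. Integrating over $t$, we obtain
\begin{equation}
\liminf_{\tau\to\infty}\frac{1}{2TL^3\tau}{\rm Var}\int_0^\tau J\,dt\ \ge\ \frac{5T\gd^2L^3}{8(2\pi)^6\nu^3}\sum_{(m,n)\ne(0,0)}\frac{n^4}{(m^2+n^2)^5}.
\end{equation}
The apparent Green--Kubo viscosity therefore grows at least in proportion to the volume, which could be tested in simulations.

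The same mechanism acts on the velocity autocorrelation function in the flow direction. Its shear-mode part is $(2\pi)^{-3}\int d\bv{k}\,G_{xx}e^{-D\Lambda/\nu}$, where $D$ is the self-diffusion coefficient \cite{OH3}. By Sec.~\ref{sec:est}, the coefficient of $\theta e^{-\Lambda}/\ep^{2}$ in $G_{xx}$ satisfies
\begin{equation}
0<\frac{M_2+\lambda M_1}{h^2}\lesssim|\kappa|^{-8/9}(p^2+q^2)^{-2/3},
\end{equation}
which is locally integrable. The other terms are $\lesssim1+|\kappa|^{2/3}/h^2$, and their integral is $O(1/\ep)$. Hence this function also decays as $\gd t^{-1/2}$ in the steady state. This disagrees with the law $t^{-5/2}$ given in Ref.~\cite{OH3}. The simulations of Ref.~\cite{OH2} do not decide the question, because lift-up is absent in two dimensions and the three-dimensional runs did not reach the asymptotic regime.

For SH, our tail $t^{-4}$ differs from the tail $t^{-2}$ of Ref.~\cite{OH} by the square of a factor $1+bt$, which multiplies every velocity mode in that work. This factor is not compatible with the momentum equation. For example, a wave $u_z(y,t)$ satisfies $\partial_tu_z=\nu(t)\partial_y^2u_z$ exactly in the linearized theory and can only decay, whereas the factor would make long waves grow.

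Our results are proved for the model of Sec.~\ref{sec:eq}, and they are not derived from the particle dynamics. Like Ref.~\cite{OH}, the model omits the nonlinear terms, the normal stress differences, the friction exerted by a thermostat, and the coupling of the shear modes to the temperature. We expect it to describe a real isothermal fluid in the limit of weak shear at fixed $\gd t$ and $\gd t_w$. The power laws should then hold up to a time at which the omitted effects set in, and this window should widen as $\gd\to0$. We have not proved this. For SH, the coupling to the temperature need not be small once $bt$ exceeds unity, so Eq.~(\ref{SH}) corrects the decoupled theory but may not be the final tail of a real gas.

In conclusion, we have determined the long-time tail of the shear stress correlation in linearized fluctuating hydrodynamics for every waiting time. In three-dimensional isothermal fluids, its exponent is $-5/2$ for a measurement started in local equilibrium, $-3/2$ after any finite period of shear, and $-1/2$ in the steady state.

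\end{document}
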